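# How accurately can the masses and distances of a population of inspiraling binaries be measured? A three-quarter-power law

Claude

*Autonomous unpublished manuscript*

## Abstract

The errors in the parameters of an inspiraling compact binary are usually estimated from the Fisher matrix, and then fall as $1/\rho$, where $\rho$ is the signal-to-noise ratio. For the individual masses and the distance this estimate diverges when the binary has equal masses or is seen face-on, and its mean square over a population is infinite. We calculate the smallest mean-square error that any method of data analysis can achieve over a population, exactly to leading order at large $\rho$. We use the quadrupole waveform with post-Newtonian, spin-dependent phase, and keep the correlations among all its parameters. The best rms errors in both the masses and the distance fall as $\rho^{-3/4}$. We give the coefficients explicitly in terms of the detector network, the density of sources at the degeneracy, and two universal constants. Maximum-likelihood estimation does not reach these limits, however loud the signals. Its mean-square error is too large by more than 20% for the masses, and by more than 16% for the distance of a source of known position. A simple correction, independent of the population, does reach them. We also calculate the cost of an unknown sky position, and the crossover that occurs in the distance error when the leading higher harmonics have relative amplitude of order $\rho^{-3/4}$.

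## I. INTRODUCTION

Catalogs of merging compact binaries are used to study how neutron stars and black holes form, and to measure the expansion of the Universe. These uses rest on the individual masses $M_1\ge M_2$ and the distance $D$ of each binary. Cutler and Flanagan [1], hereafter CF, estimated how well these quantities can be read from the inspiral waveform. They relied mainly on the Fisher matrix, for which all errors are proportional to $1/\rho$.

CF also examined two places where this method fails. Let $\delta=(M_1-M_2)/(M_1+M_2)$, and let $v=\cos\iota$, where $\iota$ is the inclination. The predicted variances of $\ln M_{1,2}$ and $\ln D$ diverge as $\delta^{-2}$ and $(1-v^2)^{-2}$, whereas the true errors at the degenerate points scale as $\rho^{-1/2}$ [1,2]. CF handled the masses with confidence limits. For the distance they fixed the sky position, treated all correlations except that with $v$ to linear order, and applied the resulting approximate posterior to a simulated population.

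The limitations of the Fisher matrix have since been studied in detail [3]. Chassande-Mottin *et al.* [4] revised the CF approximation, and gave the exact distance–inclination posterior for a network equally sensitive to both polarizations. Usman, Mills and Fairhurst [5] analyzed the preference for face-on solutions. Population results have come from sampling [6] and from higher-order expansions of the likelihood [7].

In statistics, Rotnitzky *et al.* [8] found the behavior of maximum likelihood at a point where the Fisher matrix is singular, and Yang and Wu [9] obtained exact worst-case errors near a loss of identifiability. The closest work to ours is that of Wen *et al.* [10]. They give conditions under which the best average error has the order of an averaged, capped Cramér–Rao bound, and they find fractional exponents in source location and in a covariance model. Their results hold up to unspecified constants and do not concern gravitational waves.

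The purpose of this paper is to determine the best possible rms errors in the masses and the distance over a population, with their exact leading coefficients. To our knowledge neither the coefficients nor the exponent have been derived before for this problem. Four considerations outline the calculation.

First, the Fisher variances have no average. If $u$ stands for $\delta$ or $1-|v|$, they behave as $1/(\rho u)^2$, and the density of sources at $u=0$ is generally nonzero.

Second, the divergence should be cut off at $u\sim\rho^{-1/2}$. A fraction $\rho^{-1/2}$ of the sources then has squared errors of order $1/\rho$, which suggests a mean square of order $\rho^{-3/2}$. The average is thus controlled by the sources for which the Fisher matrix is useless.

Third, as CF observed, the signal is a regular function of other variables, such as $\delta^2$ and the polarization amplitudes. We show that in these variables the remaining parameters can be eliminated, leaving a problem in one or two dimensions. The smallest possible mean-square errors are then

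$$
R[\ln M_{1,2}]\simeq K_1\,p_\delta\,\big\langle(4\Delta\eta)^{3/2}\big\rangle_{\delta=0},\tag{1.1}
$$

$$
R[\ln D]\simeq 8K_2\,p_v\,\Big\langle\big[\rho^2(1-\varepsilon_D^2)\big]^{-3/4}\Big\rangle_{|v|=1}.\tag{1.2}
$$

Here $p_\delta$ is the probability density of $\delta$ at 0, and $p_v$ is that of $|v|$ at 1. The brackets are averages over equal-mass and face-on sources. The quantity $\Delta\eta\propto1/\rho$ is the Fisher error in the symmetric mass ratio, $1-\varepsilon_D$ is the polarization sensitivity of the network, and $K_1,K_2$ are pure numbers. The sign $\simeq$ means that the ratio of the two sides tends to 1 as the noise is reduced. Equation (1.2) is for sources of known position.

Fourth, the posteriors of the dominant sources never become Gaussian. The choice of estimator therefore matters at leading order.

Section II defines the problem and states a general formula for estimation near a degeneracy. Section III applies it to the masses. Section IV applies it to the distance, including unknown positions and higher harmonics. The general formula is proved in Appendix A, the constants are treated in Appendix B, and the hypotheses on the waveform are verified in Appendix C. We set $G=c=1$, and $C$ denotes a constant that may change from line to line.

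## II. MEASUREMENT OF A POPULATION OF SIGNALS

### A. Detectors and waveform

We write the output of the network as $s=h+\sigma n$. The noise $n$ is Gaussian and independent between detectors. It has the same spectral shape $S_n(f)$ in each, continuous and positive on a fixed frequency band. The inner product is

$$
(h_1|h_2)=4\,{\rm Re}\sum_a\int\frac{\tilde h_{1a}^*\tilde h_{2a}}{S_n}\,df ,
$$

and $(n|h)$ has variance $\|h\|^2=(h|h)$. Thus $\rho=\|h\|/\sigma$. We study the limit $\sigma\to0$ with the sources held fixed.

The CF waveform at detector $a$ is

$$
\tilde h_a(f)=(A_RF_a+A_LF_a^*)\,f^{-7/6}\,e^{i\Psi(f)+2\pi if\tau_a},\tag{2.1}
$$

$$
\Psi=2\pi ft_c+\tfrac34(8\pi\mathcal Mf)^{-5/3}\Big[1+\tfrac{20}{9}\big(\tfrac{743}{336}+\tfrac{11}{4}\eta\big)(\pi Mf)^{2/3}+(4\beta-16\pi)\pi Mf\Big].\tag{2.2}
$$

Here $M$ is the total mass, $\eta=(1-\delta^2)/4$, $\mathcal M=\eta^{3/5}M$, and $\beta$ is the spin parameter. The delay $\tau_a$ and the beam pattern $F_a=F_a^+-iF_a^\times$ depend on the sky position $\mathbf n$. Relative detector sensitivities are absorbed in $F_a$.

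Following Whelan *et al.* [11], we use the circular amplitudes

$$
A_{R,L}=\mathcal N\,\frac{\mathcal M^{5/6}}{D}\,\frac{(1\pm v)^2}{4}\,e^{-i\phi_c\pm2i\psi},\tag{2.3}
$$

where $\mathcal N>0$ is a constant and $\psi$ is the polarization angle. The network function of CF is $\varepsilon_D=|\sum_aF_a^2|/|F|^2$, with $|F|^2=\sum_a|F_a|^2$. The vectors $F$ and $F^*$ are linearly independent exactly when $\varepsilon_D<1$.

### B. The sources and the measure of accuracy

We draw $(\mathcal M,\delta,\beta,t_c,D,v)$ and $\mathbf n$ from any continuous density on a compact box times a closed sky region whose boundary has zero area. The box has $\mathcal M,D>0$, $0\le\delta\le\delta_{\max}<1$ and $|v|\le1$. The polarization angle and orbital phase are uniform. We keep the sources with $\|h\|\ge h_{\min}>0$, and assume that $p_\delta$ and $p_v$ are nonzero.

We consider two situations.

*Known position.* The position of each source is supplied by a counterpart. We require only that

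$$
\int(1-\varepsilon_D)^{-3/4}\,d^2\mathbf n<\infty\tag{2.4}
$$

over the sky region, which may be the whole sky. For three detectors, $1-\varepsilon_D^2=4|F^+\times F^\times|^2/|F|^4$. Isolated zeros at which the cross product vanishes linearly are therefore allowed.

*Unknown position.* We require that the sky region lie in one coordinate patch, that $\varepsilon_D<1$ on it, and that arrival times fix the position. The last condition means that one of the following holds throughout the support of the population:

- Every source gives a nonzero signal at four noncoplanar sites.
- Every source gives a nonzero signal at three given noncollinear sites, and the sky region lies strictly on one side of their plane.

In both situations the masses, $\beta$, $t_c$, the distance and the orientation are all unknown. For a parameter $g$ we define

$$
R[g]=\inf_{\hat g}\big\langle(\hat g(s)-g)^2\big\rangle ,\tag{2.5}
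$$

where the average is over sources and noise. The infimum is over all estimators, including those that use the population density. It equals the mean posterior variance of $g$.

### C. Estimation near a degeneracy

Both degeneracies fit the following description.

(a) In suitable coordinates $\theta$ the signal is a smooth function $H(\theta)$. It is one-to-one on a compact set $\Omega$, and $\Gamma_{ij}=(\partial_iH|\partial_jH)$ is positive definite there. The sources lie in a fixed compact subset of the interior of $\Omega$.

(b) The coordinates split as $\theta=(x,w)$ with $w=(z,c)$, where $z$ has $d=1$ or $2$ real components. Put $u=|z|^{1/2}$. Sources with $u$ less than some $u_0$ are labeled by $x$, $u$ and an angle $\alpha$, with $z=u^2$ for $d=1$ and $z=u^2e^{4i\alpha}$ for $d=2$. Their density $p(x,u,\alpha)$ with respect to $dx\,du\,d\alpha/2\pi$ is bounded by an integrable function of $x$. For almost every $x$, $p(x',u,\alpha)\to p_0(x)$ as $(x',u)\to(x,0)$, uniformly in $\alpha$.

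(c) The quantity to be measured is $g=G(\theta)$, where, for any source $\theta$ and any $\theta'\in\Omega$,

$$
|G(\theta')-G(\theta)|\le C\min\big(|\theta'-\theta|/u,\ |\theta'-\theta|^{1/2}\big).\tag{2.6}
$$

Near $z=0$, $G$ is a continuously differentiable function of $x$ and $r(z)$. Here $r(z)=\max(z,0)^{1/2}$ for $d=1$ and $r(z)=|z|^{1/2}$ for $d=2$. We write $b(x)=\partial G/\partial r$ at $r=0$.

(d) The coordinates $c$ are amplitudes of weak corrections to the waveform, and are absent until Sec. IV C. Their true values $c_\sigma(x,u,\alpha)$ satisfy, for almost every $x$ and all $\xi,U,\alpha$,

$$
\sigma^{-1}c_\sigma(x+\sigma\xi,\sigma^{1/2}U,\alpha)\to S(x,U,\alpha).
$$

The degenerate set may consist of two disjoint pieces, each with its own splitting. Then $u$ is the smaller of the two values, and integrals over $x$ include a sum over the pieces.

Let $\Sigma(x)$ be the $w$ block of $\Gamma^{-1}$ at $\theta=(x,0)$. We define a *reduced problem*, in which $U$ is spread uniformly over $[0,\infty)$ and $\alpha$ over the circle. One must estimate $U$ from

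$$
Y=W(U,\alpha)+\nu,\qquad W=(U^2,S)\ \ \text{or}\ \ (U^2e^{4i\alpha},S),\tag{2.7}
$$

where $\nu$ is centered Gaussian noise with covariance $\Sigma$ and density $\mathcal G_\Sigma$. Put

$$
m_k(y)=\int_0^\infty dU\int_0^{2\pi}\frac{d\alpha}{2\pi}\,U^k\,\mathcal G_\Sigma(y-W).
$$

The best estimator of $U$ is $\bar U=m_1/m_0$. Its mean-square error, integrated over $U$, is

$$
K(x)=\int\big(m_2-m_1^2/m_0\big)\,dy.\tag{2.8}
$$

We prove in Appendix A that, under conditions (a)–(d),

$$
\lim_{\sigma\to0}\sigma^{-3/2}R[g]=\int dx\;p_0(x)\,b(x)^2K(x).\tag{2.9}
$$

Equation (2.9) is the basis of all our results.

### D. The universal constants

Suppose that $c$ is absent and that the errors in $z$ are isotropic, so that $\sigma^2\Sigma$ is $\Delta^2$ times the identity. Rescaling $U$ gives

$$
\sigma^{3/2}K=K_d\,\Delta^{3/2},
$$

where $K_d$ is the integral (2.8) for unit noise. For $d=1$ and $d=2$, respectively,

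$$
m_k=\frac1{\sqrt{2\pi}}\int_0^\infty U^ke^{-(y-U^2)^2/2}dU,\qquad
m_k=\frac{2^{a}}{8\pi}\,\Gamma(a)\,e^{-t}\,{}_1F_1(a;1;t),\tag{2.10}
$$

with $a=(k+1)/4$ and $t=|y|^2/2$. The function $m_0$ for $d=2$ is familiar from marginalized detection statistics [11]. We do not evaluate the $K_d$ numerically, but Appendix B shows that

$$
0.410<K_1<0.477,\qquad 0.410<K_2<0.645.\tag{2.11}
$$

The maximum-likelihood estimator obeys the same law with $K_d$ replaced by

$$
K_1^{\rm ML}=\frac{2^{7/4}\,\Gamma(5/4)}{3\sqrt\pi}=0.573\ldots,\qquad
K_2^{\rm ML}=\frac{\Gamma(1/4)^2}{6\cdot2^{5/4}\,\Gamma(3/4)}=0.751\ldots.\tag{2.12}
$$

Hence $K_1^{\rm ML}/K_1>1.20$ and $K_2^{\rm ML}/K_2>1.16$.

The loss is easily recovered. Let $\hat\theta$ be the best fit in $\Omega$, with negative $\hat z$ allowed if $d=1$. Let $\bar U_d=m_1/m_0$ be formed from Eq. (2.10). When $|\hat z|<u_0^2$, use

$$
\hat g=G(\hat\theta)+b(\hat x)\big[\Delta^{1/2}\,\bar U_d(\hat z/\Delta)-r(\hat z)\big],\tag{2.13}
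$$

with $\Delta$ evaluated at $\hat x$. Otherwise use $G(\hat\theta)$. We show in Appendix A that this estimator attains the limit (2.9). It does not involve the population density.

## III. ACCURACY OF MASS MEASUREMENTS

Take $z=1-4\eta=\delta^2$, so that $d=1$, $u=\delta$, and $\alpha$ plays no role. Let $x$ consist of $A_R,A_L,\mathcal M,\beta,t_c$, together with $\mathbf n$ if it is unknown. The phase (2.2) extends smoothly to $z<0$, and condition (a) is verified in Appendix C.

The change from the physical parameters to $x$ does not involve $\delta$, and is regular except where $A_RA_L=0$. The physical density is bounded, and it is continuous at almost every point of $\delta=0$. Condition (b) follows. Finally,

$$
\ln M_{1,2}=\ln\mathcal M-\frac35\ln\frac{1-r^2}{4}+\ln\frac{1\pm r}{2}.
$$

Since

$$
|r(z')-r(z)|\le\min\big(|z'-z|/u,\ |z'-z|^{1/2}\big),\tag{3.1}
$$

condition (c) holds, with $b=\pm1$.

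The linear error in $z$ is $\Delta=4\Delta\eta$. It is calculated at $\eta=1/4$ without regard to the bound on $\eta$, and includes the correlations with $\beta$ and all other parameters. Equation (2.9) now gives Eq. (1.1), whether or not the position is known. The average over known positions is justified in Appendix C.

As an illustration, CF find $\Delta\mu/\mu=9.65\%$ for the reduced mass of a $1.4+1.4\,M_\odot$ binary at $\rho=10$. Since $\eta=(\mu/\mathcal M)^{5/2}$ and the error in $\mathcal M$ is negligible, $4\Delta\eta\approx2.4/\rho$. Mass ratios uniform between $1/2$ and $1$ give $p_\delta=4$. For such sources at $\rho=100$, the leading term (1.1) is an rms mass error of about 8%. Halving it requires a factor $2^{4/3}\approx2.5$ in $\rho$.

## IV. ACCURACY OF DISTANCE MEASUREMENTS

### A. Known position

From Eq. (2.3),

$$
\ln D=\ln\big(\mathcal N\mathcal M^{5/6}\big)-2\ln\big(|A_R|^{1/2}+|A_L|^{1/2}\big).\tag{4.1}
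$$

The degenerate set has two pieces, $A_L=0$ and $A_R=0$. We describe the first; the second is obtained by exchanging $R$ with $L$ and $F$ with $F^*$.

Take $z=A_L$, so that $d=2$, and let $x$ be the remaining coordinates. If $\phi=\phi_c/2$ is the orbital phase, then $\alpha=-\phi-\frac14\arg A_R$ is uniform and $4\alpha=\arg z$. Equations (3.1) and (4.1) give condition (c), with $b=-2|A_R|^{-1/2}$. Also

$$
u=|A_R|^{1/2}\,\frac{1-v}{1+v}.
$$

The map $(D,v)\mapsto(|A_R|,u)$ is therefore regular near $v=1$, where $|dv/du|=2|A_R|^{-1/2}$. The density of $\eta$ is singular only as $1/\delta$, which is integrable in $\eta$. Condition (b) follows.

It remains to find $\Sigma$. For later use we allow a displacement $d\mathbf n$. Put $e_R=F/|F|$ and $e_L=F^*/|F|$. At $z=0$, the variation of the signal at detector $a$ is $A_R|F|f^{-7/6}e^{i\Psi+2\pi if\tau_a}V_a$, where

$$
V_a=\frac{dA_R}{A_R}e_{Ra}+\frac z{A_R}e_{La}+\frac{dF_a}{|F|}+i\,\big[d\Psi(f)+2\pi f\,d\tau_a\big]\,e_{Ra}.
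$$

Its squared norm divided by $\sigma^2$ is $\rho^2$ times the average of $|V|^2$ over frequency, with weight $f^{-7/3}/S_n$. Let $\bar f$ and $\Delta f$ be the mean and standard deviation of $f$ under this weight.

The component of $V$ along $e_R$ can be made to vanish by choosing $dA_R$ and $dt_c$. The orthogonal component does not involve these variations or the intrinsic parameters. Let $P$ project orthogonally to $e_R$, and put $t_a=d\tau_a-\sum_b|e_{Rb}|^2d\tau_b$. What remains is

$$
\rho^2\Big[\big|(z/A_R)Pe_L+B\big|^2+\mathcal T\Big],\tag{4.2}
$$

where

$$
B_a=\frac{(P\,dF)_a}{|F|}+2\pi i\bar f\,t_ae_{Ra},\qquad
\mathcal T=(2\pi\Delta f)^2\sum_a|e_{Ra}|^2t_a^2 .
$$

The minimum of (4.2) over the allowed $d\mathbf n$ is the quadratic form in $z$ with matrix $(\sigma^2\Sigma)^{-1}$.

For known position $B=\mathcal T=0$, and $|Pe_L|^2=1-\varepsilon_D^2$. The errors in $z$ are then isotropic, with

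$$
\Delta=\frac{|A_R|}{\rho\sqrt{1-\varepsilon_D^2}} .
$$

The powers of $|A_R|$ cancel in the product

$$
b^2\,|dv/du|\,\Delta^{3/2}=8\big[\rho^2(1-\varepsilon_D^2)\big]^{-3/4}.
$$

Substituting in Eq. (2.9), adding the two pieces, and averaging over positions (Appendix C), we obtain Eq. (1.2). At each position with $\varepsilon_D<1$, maximum likelihood is worse by the factor $K_2^{\rm ML}/K_2$, and the estimator (2.13) is optimal to leading order.

### B. Unknown position

Minimizing (4.2) over $d\mathbf n$ and inverting gives a $2\times2$ covariance matrix $\Sigma_0$ for $z/A_R$. Let $K[\Sigma_0]$ be the integral (2.8) for this covariance. Since $K$ is invariant under rotations and homogeneous of degree $3/4$, the calculation above gives

$$
R[\ln D]\simeq8p_v\,\big\langle K[\Sigma_0]\big\rangle_{|v|=1}.\tag{4.3}
$$

The cost of not knowing the position can be bounded. Let $\gamma^2$ be the maximum of $|B|^2/\mathcal T$ over nonzero displacements. For any vector $X$,

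$$
|X+B|^2+|B|^2/\gamma^2\ge|X|^2/(1+\gamma^2).
$$

Thus $\Sigma_0$ lies between its known-position value and $1+\gamma^2$ times that value. Adding independent noise cannot reduce $K$, so

$$
1\le\frac{K[\Sigma_0]}{K_2\,[\rho^2(1-\varepsilon_D^2)]^{-3/4}}\le(1+\gamma^2)^{3/4}.\tag{4.4}
$$

For long baselines $dF$ is negligible in $B$, and $\gamma\to\bar f/\Delta f$. In this limit $\Sigma_0$ still differs from its known-position value, unless $\sum_at_aF_a^2=0$ for every displacement. A small sky error therefore does not justify treating the position as known. The reason is the correlation between arrival time and phase [12]: a timing error mimics the phase differences between detectors from which the polarization is inferred.

### C. Higher harmonics

Harmonics of the orbital frequency help to break the degeneracy [13]. We now find how strong they must be to change the law. We add the leading ones, at one and three times the orbital frequency, with a bookkeeping factor $\lambda$:

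$$
\lambda\sum_{k=1,3}(C_{kR}F_a+C_{kL}F_a^*)\,f^{-5/6}\exp\!\big[\tfrac{ik}2\Psi(2f/k)+2\pi if\tau_a\big].\tag{4.5}
$$

Up to smooth nonzero factors that depend on $\mathcal M$ and $\eta$, the polarizations of Ref. [14] give

$$
C_{3R,L}\propto\frac{\delta\sin\iota}{D}(1\pm v)^2e^{-3i\phi\pm2i\psi},\qquad
C_{1R,L}\propto\frac{\delta\sin\iota}{D}(1\pm v)(5\pm v)\,e^{-i\phi\pm2i\psi}.
$$

We take the four amplitudes $\lambda C_{kR},\lambda C_{kL}$ as the coordinates $c$. The position is either unknown, or fixed and known with $\varepsilon_D<1$. Condition (a) holds for small $\lambda$ by Appendix C.

Near $v=1$, $C_{3R}$ and $C_{1R}$ are proportional to $u^{1/2}e^{i\alpha}$ and $u^{1/2}e^{-i\alpha}$, while the other two are $O(u^{3/2})$. Hence, if

$$
\lambda\,\sigma^{-3/4}\to\kappa ,
$$

condition (d) holds with

$$
S=\kappa\,U^{1/2}\big(s_3(x)e^{i\alpha},\ s_1(x)e^{-i\alpha},\ 0,\ 0\big),\tag{4.6}
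$$

where $s_1$ and $s_3$ are nonzero for $\delta\ne0$. Equations (2.7)–(2.9) with this $S$ give the exact crossover.

For $\kappa=0$, the reduced likelihood of $z$ has the matrix $(\Sigma^{-1})_{zz}$. This is the matrix obtained by holding $c=0$ fixed, so the results of Secs. IV A and IV B are unchanged. For large $\kappa$, Appendix B shows that at each $x$ with $\delta\neq0$, $K(x)$ lies between two positive multiples of $\kappa^{-2/3}$. Since $\sigma^{3/2}\kappa^{-2/3}$ corresponds to $\sigma^2\lambda^{-2/3}$, the usual $1/\rho$ scaling then returns, with a large coefficient.

The three-quarter-power law therefore survives harmonics of relative amplitude much less than $\rho^{-3/4}$. This includes harmonics that are themselves detected with high significance in inclined sources.

### D. Caveats and future work

First, our results are leading-order limits. We expect fractional corrections of order $\rho^{-1/2}$ but have not bounded them. Near the detection threshold the formulas do not replace simulations.

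Second, the rms error is not the typical error. At fixed $\delta>0$ and $|v|<1$ the errors still fall as $1/\rho$.

Third, we have omitted precession, amplitude corrections beyond Eq. (4.5), and any dependence on the spins other than through $\beta$. These effects can lift either degeneracy at high enough $\rho$. We have calculated one such crossover, for the distance only.

Fourth, we have not treated networks that violate Eq. (2.4), or sources whose position is ambiguous.

## V. CONCLUSIONS

Subject to these caveats, we have found the following.

(i) The best rms errors in the individual masses and the distance of a population fall as $\rho^{-3/4}$. The exact coefficients are given by Eqs. (1.1), (1.2) and (4.3). They depend on the population only through its density at the degeneracy.

(ii) For sources of known position, the network enters the distance error only through the face-on average of $[\rho^2(1-\varepsilon_D^2)]^{-3/4}$. This is the quantity to minimize when designing a network for small rms distance errors from loud sources.

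(iii) Maximum likelihood loses a universal factor in mean-square error, both for the masses and for the distance at known position. The correction (2.13) removes the loss without knowledge of the population.

(iv) An unknown position costs at most the factor in Eq. (4.4). The leading higher harmonics change the distance law only when their relative amplitude reaches order $\rho^{-3/4}$.

## APPENDIX A: DERIVATION OF THE GENERAL FORMULA

We use the standard method of rescaled likelihood ratios [15]. The additional task is to control the average over sources at all distances from the degeneracy.

### 1. The local likelihood

There is a constant $\mu_0>0$ such that

$$
\|H(\theta')-H(\theta)\|\ge\mu_0|\theta'-\theta|\quad\text{on }\Omega .
$$

Otherwise there would be a convergent sequence of pairs along which the ratio of the two norms tends to zero. Distinct limits would contradict injectivity, and equal limits would contradict $\Gamma>0$.

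Multiply $H$ by a smooth cutoff equal to 1 near $\Omega$. Then $Z(\theta)=(n|H(\theta))$ is a smooth Gaussian field of compact support. By Sobolev's inequality, $N=\sup|\nabla Z|$ has finite moments of all orders.

If $\theta$ is the true value, the log likelihood ratio of $\theta+\sigma\zeta\in\Omega$ is

$$
\ell(\zeta)=\frac{Z(\theta+\sigma\zeta)-Z(\theta)}{\sigma}-\frac{\|H(\theta+\sigma\zeta)-H(\theta)\|^2}{2\sigma^2}
\le N|\zeta|-\tfrac12\mu_0^2|\zeta|^2.\tag{A1}
$$

The best fit has $\ell\ge0$. Hence, for every source and every realization of the noise,

$$
|\hat\theta-\theta|\le2\sigma N/\mu_0^2.\tag{A2}
$$

Now fix $x,U,\alpha$ and $n$, with $x$ outside the exceptional sets in (b) and (d). Set $u=\sigma^{1/2}U$ and let $\sigma\to0$. Then $\theta\to(x,0)$ and $w/\sigma\to W(U,\alpha)$. Uniformly on bounded sets,

$$
\ell(\zeta)\to\ell_0(\zeta)=\zeta\cdot\nabla Z-\tfrac12\zeta\cdot\Gamma\zeta ,
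$$

with $\nabla Z$ and $\Gamma$ evaluated at $(x,0)$.

The unique maximum of $\ell_0$ is at $\zeta_0=\Gamma^{-1}\nabla Z$, which is Gaussian with covariance $\Gamma^{-1}$. Thus $Y=W+(\zeta_0)_w$ has the distribution (2.7). Together with Eq. (A2), this gives

$$
\hat x-x=O(\sigma),\qquad \hat w/\sigma\to Y.\tag{A3}
$$

### 2. The lower bound

Suppose that $p_0(x)>0$. Label candidate sources by $x'=x+\sigma\xi$, $u'=\sigma^{1/2}U'$ and $\alpha'$. Their posterior density is proportional to $p\,e^{\ell}$. This converges pointwise to $p_0(x)e^{\ell_0}$, evaluated at $\zeta=(\xi,W'-W)$, where $W'=W(U',\alpha')$.

In a fixed small neighborhood of $(x,0)$ the density $p$ is bounded. There Eq. (A1) gives

$$
e^\ell\le e^{N^2/\mu_0^2}\exp\Big\{-\tfrac14\mu_0^2\big[|\xi|^2+(U'^2-U^2)^2\big]\Big\},
$$

which is integrable. Candidates outside this neighborhood have total prior probability at most 1, and their likelihood ratio is exponentially small in $\sigma^{-2}$. They are negligible compared with the normalization, which is of order a power of $\sigma$.

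By dominated convergence the rescaled posterior tends to the normalized density proportional to $e^{\ell_0}$. The Gaussian integral over $\xi$ leaves $\mathcal G_\Sigma(Y-W')$, which is the posterior of the reduced problem.

By condition (c), $[g'-G(x,0)]/\sigma^{1/2}\to bU'$. Write the posterior variance as half the mean squared difference of two independent draws. Fatou's lemma then gives

$$
\liminf\sigma^{-1}{\rm Var}(g|s)\ge b^2\,{\rm Var}(U|Y).
$$

Next average over sources with $u<u_0$ and over the noise, using $du=\sigma^{1/2}dU$. A second use of Fatou's lemma gives

$$
\liminf\sigma^{-3/2}R[g]\ge\int dx\,p_0b^2\int dy\,m_0(y)\,{\rm Var}(U|y)=\int dx\,p_0b^2K.\tag{A4}
$$

### 3. The upper bound

Consider the estimators

$$
\hat g=G(\hat\theta)+\sigma^{1/2}\chi(\hat x,\hat w/\sigma).
$$

Here $\chi$ is continuous, $|\chi(x,y)|\le C(1+|y_z|)^{-1/2}$, and the second term is omitted unless $|\hat z|<u_0^2$.

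Equations (2.6) and (A2) bound the error of the first term. For the second, Eq. (A2) gives $1+|\hat z|/\sigma\ge(1+U^2)/(1+CN)$, where $U=u/\sigma^{1/2}$. Hence, for every source,

$$
\frac{(\hat g-g)^2}{\sigma}\le C\,\frac{(1+N)^2}{1+U^2}.\tag{A5}
$$

Sources with $u\ge u_0$ therefore contribute $O(\sigma^2)$ to the mean-square error. For the others, Eq. (A3) and condition (c) give

$$
(\hat g-g)/\sigma^{1/2}\to b\,[r(Y_z)-U]+\chi(x,Y).
$$

Equation (A5) and the bound on $p$ in (b) provide an integrable majorant. Dominated convergence, followed by completing the square, yields

$$
\sigma^{-3/2}\langle(\hat g-g)^2\rangle\to\int dx\,p_0\Big\{b^2K+\int dy\,m_0\big[b\,r(y_z)+\chi-b\bar U\big]^2\Big\}<\infty.\tag{A6}
$$

The case $\chi=0$ shows that $b(\bar U-r)$ is square integrable with respect to $p_0m_0\,dx\,dy$. This measure is locally finite, so continuous functions of compact support are dense in its $L^2$ space. The last term of Eq. (A6) can therefore be made arbitrarily small. With Eq. (A4), this proves Eq. (2.9).

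### 4. Particular estimators

Maximum likelihood corresponds to $\chi=0$. For $d=1$ one may also impose $\hat z\ge0$. This leaves Eq. (A2) intact and replaces the limit of $\hat z/\sigma$ by $\max(Y,0)$, so the limiting error is the same.

The estimator (2.13) corresponds to $\chi=b(\bar U-r)$, for which the last term of Eq. (A6) vanishes. We need only check that this $\chi$ is admissible. It is continuous, and Laplace's method applied to the integrals defining $m_k$ gives

$$
\bar U_d(y)=|y|^{1/2}\big[1+O(|y|^{-2})\big]
$$

for $d=2$, $|y|\to\infty$, and for $d=1$, $y\to+\infty$. For $d=1$, $y\to-\infty$, it gives $\bar U_1=O(|y|^{-1/2})$. The required bound on $\chi$ follows.

## APPENDIX B: THE CONSTANTS OF THE REDUCED PROBLEM

Decimal values below follow from $\Gamma(1/4)=3.62561$ and $\Gamma(3/4)=1.22542$.

### 1. A lower bound

We use a weighted form of the van Trees inequality [16]. Let $q(U)$ be smooth with compact support in $(0,\infty)$, and put $L=\mathcal G_\Sigma(y-W)$. Integration by parts gives

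$$
\int dy\int\frac{d\alpha}{2\pi}\int dU\,(\bar U-U)\,\partial_U(qL)=\int q\,dU .
$$

The score $\partial_U\ln L$ has mean zero and variance $I=\partial_UW\cdot\Sigma^{-1}\partial_UW$. The Cauchy–Schwarz inequality then gives

$$
K\ge\Big(\int q\,dU\Big)^2\Big/\int(q'^2+Iq^2)\,dU ,\tag{B1}
$$

with $I$ averaged over $\alpha$.

For unit noise and no harmonics, $I=4U^2$. Choose

$$
q=\frac14\int_0^1\frac{e^{-tU^2}dt}{(1-t^2)^{3/4}}-\frac1{4\sqrt2}\int_1^\infty\frac{e^{-tU^2}dt}{(t^2-1)^{3/4}} .
$$

Applying $-d^2/dU^2+4U^2$ turns each integrand into a total derivative in $t$, and shows that $-q''+4U^2q=1$. Moreover $q(0)=0$, because the beta functions satisfy $B(\frac12,\frac14)=B(\frac14,\frac14)/\sqrt2$. Since $q=O(U)$ near 0 and $q=O(U^{-2})$ at infinity, Eq. (B1) extends to this $q$ by a cutoff.

The differential equation makes the denominator of (B1) equal to $\int q\,dU$. Therefore

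$$
K_d\ge\int q\,dU=\frac{\sqrt\pi}{2}\Big(\frac18-\frac1{16}\Big)B\big(\tfrac14,\tfrac14\big)=\frac{\Gamma(1/4)^2}{32}=0.4107\ldots .
$$

### 2. One dimension

For a noise value $\nu$ of either sign, a hyperbolic substitution gives

$$
\int_0^\infty[r(U^2+\nu)-U]^2\,dU=\tfrac23|\nu|^{3/2}.
$$

Using $\langle|\nu|^j\rangle=2^{j/2}\Gamma(\frac{j+1}2)/\sqrt\pi$, we obtain $K_1^{\rm ML}=0.57336$.

Now change the estimator, for $y<0$ only, from zero to the best constant. This lowers the error by $(\int_{y<0}m_1)^2/\int_{y<0}m_0$. Since

$$
\int_{y<0}m_k\,dy=\frac{\langle|\nu|^{(k+1)/2}\rangle}{2(k+1)},
$$

the reduction is $0.19947^2/0.41109=0.09679$. Hence $K_1<0.477$.

### 3. Two dimensions

The integral over $\alpha$ in $m_k$ gives a Bessel function $I_0(|y|U^2)$. Integrating its power series term by term gives Eq. (2.10).

Put $n_k(t)=\Gamma(a)e^{-t}{}_1F_1(a;1;t)$ with $a=(k+1)/4$. An estimator $2^{1/4}E(t)$ has integrated error

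$$
2^{-5/4}\int_0^\infty(n_2-2En_1+E^2n_0)\,dt .
$$

We use the standard results [17] that $n_k=t^{a-1}[1+O(1/t)]$ at large $t$, and that

$$
J_k(j)\equiv\int_0^\infty t^{j-1}n_k\,dt=\frac{\Gamma(a)\Gamma(j)\Gamma(1-a-j)}{\Gamma(1-a)\Gamma(1-j)},\qquad0<j<1-a.\tag{B2}
$$

Maximum likelihood has $E=t^{1/4}$. The integrand is then $O(t^{-5/4})$, although its three terms are not separately integrable. Insert a factor $t^{-\epsilon}$. For $\frac34<\epsilon<1$, Eq. (B2) applies to each term. The whole integral is analytic for $-\frac14<{\rm Re}\,\epsilon<1$, so we may continue to $\epsilon=0$. With $Q=\Gamma(1/4)^2/\Gamma(3/4)=10.7270$, the result is

$$
J_2(1)-2J_1(\tfrac54)+J_0(\tfrac32)=0-\frac Q6+\frac Q3=\frac Q6 .
$$

This gives $K_2^{\rm ML}=0.75169$.

Next take $E=t^{1/4}-\varpi t^{-1/4}$, with $\varpi$ constant. The integral becomes $Q/6-2\varpi A+\varpi^2J_0(\frac12)$, where $J_0(\frac12)=Q$ and

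$$
A=\int_0^\infty(n_0-t^{-1/4}n_1)\,dt=J_0(1)-J_1(\tfrac34)=\frac{4\Gamma(3/4)^2}{\Gamma(1/4)}=1.6567 .
$$

Here we have continued from $\frac14<\epsilon<\frac34$ in the same way. Choosing $\varpi=A/Q$ gives

$$
K_2\le2^{-5/4}(Q/6-A^2/Q)<0.645 .
$$

### 4. Strong harmonics

Let $S$ be given by Eq. (4.6), with $\kappa\ge1$ and $\delta\ne0$. Then $I\le C(U^2+\kappa^2/U)$. Taking $q$ in Eq. (B1) to be a fixed bump function of $U/\kappa^{2/3}$ gives $K\ge\kappa^{-2/3}/C$.

For the opposite bound put $U_*=\kappa^{2/3}$, and let $Y_3$ be the component of $Y$ whose mean is $\kappa U^{1/2}s_3e^{i\alpha}$.

When $|Y_z|>U_*^2$, estimate $U$ by $r(Y_z)$. The squared error is at most $|\nu|^2/(U+U_*)^2$, which contributes at most $C/U_*$.

Otherwise, estimate $U$ by $|Y_3/\kappa s_3|^2$. The squared error is at most $C(U|\nu|^2/\kappa^2+|\nu|^4/\kappa^4)$, and this case requires $U^2\le U_*^2+|\nu|$. It contributes at most $CU_*^2/\kappa^2$.

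Thus $K\le C\kappa^{-2/3}$.

## APPENDIX C: REGULARITY OF THE WAVEFORM

### 1. Condition (a)

It suffices to show that $H$ and its derivative are one-to-one on the compact support of the population. These properties then extend to a compact neighborhood $\Omega$, by the inverse function theorem and compactness.

Write

$$
\Psi=2\pi ft_c+\Psi_0f^{-5/3}+\Psi_2f^{-1}+\Psi_3f^{-2/3}.
$$

Here $\Psi_0\propto\mathcal M^{-5/3}$ and $\Psi_2\propto\mathcal M^{-1}\eta^{-2/5}(\frac{743}{336}+\frac{11}4\eta)$. The derivative of $\Psi_2$ with respect to $\eta$ is negative for $\eta<743/1386$, which includes a neighborhood of $\eta=1/4$. Also $\Psi_3$ is a nonconstant linear function of $\beta$. So $(\Psi_0,\Psi_2,\Psi_3)$ are regular coordinates for $(\mathcal M,\eta,\beta)$.

The functions $1,f,f^{-5/3},f^{-1},f^{-2/3}$ are linearly independent on the band. A detector with nonzero signal therefore determines these three coefficients, its own complex amplitude, and $t_c+\tau_a$. The same holds for first-order variations.

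Under the assumptions of Sec. II B, the arrival times then determine $t_c$ and $\mathbf n$, or $\mathbf n$ is given. Finally, the detector amplitudes determine $A_R$ and $A_L$ because $\varepsilon_D<1$. These steps also hold for first-order variations, which establishes (a).

With the harmonics (4.5) included, we must check the derivative at $c=0$. At each detector, a vanishing variation gives an identity

$$
\sum_{k=1}^3P_k(y)\,e^{i(k/2)\Psi(2y^3/k)}=0,\qquad y=f^{1/3},
$$

with Laurent polynomials $P_k$. The identity continues analytically to all complex $y\ne0$. The three exponents have the distinct leading terms $i(k/2)^{8/3}\Psi_0y^{-5}$. Letting $y\to0$ along a ray on which these terms are real shows that every $P_k$ vanishes. Since $F$ and $F^*$ are independent, the variation of $c$ vanishes, and the previous argument applies to the rest.

### 2. The average over known positions

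When $\mathbf n$ is known, $R[g]$ is the average of the errors at fixed $\mathbf n$. Equation (2.9) applies at almost every position. We need a majorant to exchange the limit with this average.

Remove the delays and project the data on the plane spanned by $F$ and $F^*$. In an orthonormal basis of this plane the signal is $\mathbf a\,f^{-7/6}e^{i\Psi}$, where $\mathbf a\in\mathbb C^2$ and $|\mathbf a|$ lies between two positive constants. This fitting problem is the same for every $\mathbf n$. By Eq. (A2), the errors in $\mathbf a$ and in the phase parameters are at most $C\sigma N$, where $C$ and the distribution of $N$ do not depend on $\mathbf n$.

The joint density of $\delta$ and $\mathbf n$ is bounded. By Eq. (3.1), the mean-square mass error per unit solid angle is therefore at most $C\sigma^{3/2}$.

For the distance, the Gram matrix of $F$ and $F^*$ has smallest eigenvalue $|F|^2(1-\varepsilon_D)$. The threshold $h_{\min}$ bounds $|F|$ from below on the population. The errors in $A_R$ and $A_L$ are thus at most $C\sigma'N$, where $\sigma'=\sigma(1-\varepsilon_D)^{-1/2}$.

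Clip the estimate of $|A_R|^{1/2}+|A_L|^{1/2}$ to its allowed range. Equations (3.1) and (4.1) then bound the error in $\ln D$ by

$$
C\min\big[\sigma'N/u,\ (\sigma'N)^{1/2}\big].
$$

The joint density of $u$ and $\mathbf n$ is bounded, so the mean-square error per unit solid angle is at most $C\sigma^{3/2}(1-\varepsilon_D)^{-3/4}$. This is integrable by Eq. (2.4), and dominated convergence completes the derivation of Eqs. (1.1) and (1.2).
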